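\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^{2n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hn}{\mathfrak{h}^n}
\newcommand{\dH}{d_{\mathrm{Hof}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definit}[theo]{Definition}
\newtheorem{corol}[theo]{Corollary}

\title{Removable sets for the convergence\\ of Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
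In \cite{Hum}, V. Humili\`ere proved that if Hamiltonians on $\RN$ converge away from a small enough compact set, such as a submanifold of dimension at most $n-2$, then their flows converge for Viterbo's distance $\gamma$. We determine exactly which compact sets have this property, both for $\gamma$ and for Hofer's distance. They are the sets that are nowhere coisotropic, in a metric sense going back to Usher and Viterbo.

We also bound the Hofer distance between two flows in terms of the $n$-dimensional Hausdorff content of the set where their Hamiltonians differ. In particular, every compact set of zero $n$-dimensional measure is removable, and this is sharp. Finally, we disprove a conjecture of \cite{Hum} on discontinuous limits.
\end{abstract}

\section{Introduction.}

For an open set $V\subset\RN$, let $Ham(V)$ be the space of smooth functions with compact support in $[0,1]\times V$. We write $\phi_H^t$ for the flow of $H$, $\phi_H=\phi_H^1$, and $\HH(V)=\{\phi_H\,|\,H\in Ham(V)\}$. We omit $V$ when $V=\RN$. Throughout the paper, $\nu$ is either Viterbo's distance $\gamma$ or Hofer's distance $\dH$ on $\HH$. We set $\nu(\phi)=\nu(\phi,\Id)$ and $\nu_u(G,H)=\sup_{t\in[0,1]}\nu(\phi_G^t,\phi_H^t)$. Recall that $\gamma\leq\dH$.

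\begin{definit}
A compact set $K\subset\RN$ is \textnormal{$\nu$-removable} if $\nu(\phi_{H_k},\phi_H)\to0$ whenever $H,H_k\in Ham$ have supports in a fixed compact set and $H_k\to H$ uniformly on the compact subsets of $[0,1]\times(\RN\setminus K)$.
\end{definit}

No bound on $H_k$ is assumed near $K$. The main theorem of \cite{Hum} says that $K$ is $\gamma$-removable if $\xi_\infty(K)=0$, which means that the set swept out by $K$ under any Hamiltonian isotopy has zero stabilized capacity. The examples given there are the submanifolds of dimension at most $n-2$. Our aim is to find all the removable sets, for both distances.

The answer uses a notion introduced by Viterbo \cite{V2} for $\gamma$. It is modelled on Usher's local rigidity \cite{U2}.

\begin{definit}\label{def cois}
A closed set $K$ is \textnormal{non-$\nu$-coisotropic at $x$} if, for every open neighbourhood $W$ of $x$, there are an open neighbourhood $B\subset W$ of $x$ and maps $\psi_j\in\HH(W)$ such that $\nu(\psi_j)\to0$ and $\psi_j(B)\cap K=\emptyset$. It is \textnormal{nowhere $\nu$-coisotropic} if this holds at every point.
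\end{definit}

The condition is automatic for $x\notin K$. In Usher's definition, the $\psi_j$ are measured with the Hofer norm of $W$ itself. So if $x$ is not locally rigid in his sense, then $K$ is non-$\dH$-coisotropic at $x$, and hence non-$\gamma$-coisotropic at $x$.

\medskip
Here is our main result.

\begin{theo}\label{main}
Let $\nu$ be $\gamma$ or $\dH$. For a compact set $K\subset\RN$, the following are equivalent.
\begin{description}
\item[(i)] $K$ is $\nu$-removable.
\item[(ii)] $K$ is nowhere $\nu$-coisotropic.
\item[(iii)] For every open set $V$, the group $\HH(V\setminus K)$ is $\nu$-dense in $\HH(V)$.
\item[(iv)] For all $H\in Ham$ and $\eps>0$, there is an open neighbourhood $U$ of $K$ such that every $G\in Ham$ satisfies
$$\nu_u(G,H)\leq\eps+2\sup_{[0,1]\times(\RN\setminus U)}|G-H|.$$
\end{description}
\end{theo}

The closest earlier work is Viterbo's \cite[Section 10]{V2}, which extends the results of \cite{Hum} on flows in the $\gamma$-completion to Hamiltonians whose singular set is nowhere $\gamma$-coisotropic. The idea that (ii) is a sufficient condition for $\nu=\gamma$ is therefore his, and we claim no priority for that implication. To our knowledge, the case of Hofer's distance is new, as are the necessity of the condition and the results below.

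The set swept out by $K$ may have positive capacity, and we never estimate it. Instead, we use (iii) inside thin energy shells of $H$ to show that $\phi_H^{-1}\phi_{H_k}$ asymptotically commutes with every element of $\HH$. We then show that this forces it to be small.

\medskip
The second result is quantitative. Let $\hn$ be the $n$-dimensional Hausdorff measure. The Hausdorff content $\hn_\infty(E)$ is the infimum of $\sum_j(\diam E_j)^n$ over all countable covers $(E_j)$ of $E$. We set
$$w_H(\delta)=\sup\{|H(t,x)-H(t,y)|\,:\,t\in[0,1],\ |x-y|_\infty\leq\delta\}.$$

\begin{theo}\label{content}
Let $G,H\in Ham((-R,R)^{2n})$ and $0<\delta\leq R$. If $E\subset\RN$ satisfies $\hn_\infty(E)<(\delta/2)^n$, then for all $t\in[0,1]$,
$$\dH(\phi_G^t,\phi_H^t)\leq 2\sup_{[0,1]\times(\RN\setminus E)}|G-H|+4w_H(\delta)+216\,nR\,\delta.$$
In particular, every compact set $K$ with $\hn(K)=0$ is $\dH$-removable.
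\end{theo}

The right-hand side does not involve the values of $G$ on $E$. For a sequence $H_k$, it allows an exceptional set that varies with $k$. The dimension $n$ is optimal, since a Lagrangian disc is not even $\gamma$-removable (Lemma \ref{disc}).

Sets of zero $\hn$-measure have been studied from the point of view of displacement. Guggisberg and Ziltener \cite{GZ} displace the countably rectifiable ones by arbitrarily small translations. Hu \cite{Hu} constructs shears of small energy adapted to a nowhere dense Lagrangian projection, and we shall use such shears. Displacement alone does not give removability, since a Lagrangian disc has zero displacement energy.

Removable sets can also have dimension much larger than $n$.

\begin{corol}\label{submanifolds}
Let $K$ be a compact subset of a smooth submanifold $N\subset\RN$, and let $N_c$ be the set of points where the tangent space of $N$ is coisotropic. Then $K$ is $\nu$-removable if and only if $K\cap N_c$ is. In particular:
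\begin{description}
\item[a.] If $\dim N<n$, or if $N$ is symplectic of dimension at most $2n-2$, then $K$ is $\dH$-removable.
\item[b.] If $\dim N=n$, then $K$ is $\nu$-removable if and only if it contains no non-empty Lagrangian open subset of $N$.
\end{description}
\end{corol}

Theorem \ref{main} extends to limits $H$ that are merely continuous (Corollary \ref{continuous}). It was conjectured in \cite[Section 5.1]{Hum} that, when $\xi_\infty(K)=0$, the sequence $(H_k)$ is still Cauchy if $H$ is only continuous outside $K$. Points have $\xi_\infty=0$ for $n\geq2$, so the next result disproves this.

\begin{prop}\label{counter}
For every $n\geq1$, there is a uniformly bounded sequence of autonomous Hamiltonians $H_k\in Ham$, with supports in a fixed compact set, which is eventually constant on each compact subset of $\RN\setminus\{0\}$, and such that $(\phi_{H_k})$ is not Cauchy for $\gamma$.
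\end{prop}

Like \cite{Hum}, we work on $\RN$. Some restriction is needed for Hofer's distance. On a closed aspherical manifold even a point is not $\dH$-removable, because by Ostrover's argument \cite{Os}, Hamiltonians of integral $1$ concentrating at a point generate maps that stay away from the identity. We do not treat $\gamma$ on closed manifolds. However, Proposition \ref{null} shows on any symplectic manifold that locally rigid sets, and hence $\gamma$-coisotropic sets, have positive $\hn$-measure near each of their points.

\medskip\noindent\textbf{Organization of the paper. }Section \ref{distances} recalls the properties of the two distances and proves a commutator estimate. Section \ref{criterion} contains the proof of Theorem \ref{main}. Theorem \ref{content} and Corollary \ref{submanifolds} are proved in Section \ref{examples}, and Proposition \ref{counter} in Section \ref{discontinuous}.

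\section{Distances and commutators.}\label{distances}

\subsection{Properties of the two distances.}

Hofer's norm $\dH(\phi)$ is the infimum of $\int_0^1\osc H(t,\cdot)\,dt$ over all $H\in Ham$ with $\phi_H=\phi$. Viterbo's norm is $\gamma(\phi)=c_+(\phi)+c_+(\phi^{-1})$, where $c_+$ is the conjugation invariant spectral number of \cite{V1}. Both define bi-invariant distances on $\HH$ (see \cite{HZ,V1}). They are also invariant under conjugation by affine symplectic maps, since on any compact set such a map agrees with an element of $\HH$.

The isotopy $(\phi_H^t)^{-1}\phi_G^t$ is generated by
\begin{equation}\label{compo}
(t,x)\mapsto(G-H)(t,\phi_H^t(x)).
\end{equation}
So if $\phi_H^{a,b}$ denotes the flow from time $a$ to time $b\geq a$, we have
\begin{equation}\label{lip}
\nu(\phi_G^{a,b},\phi_H^{a,b})\leq2(b-a)\|G-H\|_\infty .
\end{equation}

For $f,g\in\HH$, we set
$$\langle g,f\rangle=\nu(gfg^{-1}f^{-1})=\nu(gf,fg).$$
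By bi-invariance, this quantity is symmetric, subadditive in each variable, and at most $2\nu(g)$. In particular, it is $2$-Lipschitz in each variable.

We shall use three known results.
\begin{itemize}
\item \emph{Fragmentation} \cite{Ba}. If an open set $V$ is a union of open sets $B_i$, then $\HH(V)$ is generated by the groups $\HH(B_i)$.
\item \emph{The max formula} \cite[Theorem 44]{HLS}. If $H_1,H_2\in Ham$ are supported in two disjoint compact convex sets, then $c_+(\phi_{H_1+H_2})=\max(c_+(\phi_{H_1}),c_+(\phi_{H_2}))$.
\item \emph{The Lagrangian comparison} \cite[Appendix A.1]{Hum}. Let $0_n=\{p=0\}$. For $\phi\in\HH$, we have $\gamma(\phi(0_n))\leq\gamma(\phi)$. Here the left-hand side is Viterbo's Lagrangian invariant, which equals $\osc h$ on the graph of $dh$.
\end{itemize}

\subsection{A path that almost commutes with a translation is small.}

\begin{lem}\label{parallel}
Let $P_1,\dots,P_m$ be bounded open boxes whose closures have pairwise disjoint projections to the $q_1$-axis. If $u_j\in\HH(P_j)$ and $\dH(u_j)<\eps$ for all $j$, then $\dH(u_1\cdots u_m)\leq2\eps$.
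\end{lem}

\noindent\textit{Proof.} Choose $E_j\in Ham$ generating $u_j$, and a smooth positive function $w_j(t)\geq\osc E_j(t,\cdot)$ with $\int_0^1w_j<\eps$. Taking the normalized primitive of $w_j$ as the new time, we may assume $\|E_j\|_\infty<\eps$.

Number the boxes by increasing $q_1$, and let $u_j'$, $E_j'$ be the translates of $u_j$, $E_j$ by $jL\,\partial_{q_1}$. For $L$ large, the $E_j'$ have disjoint supports. Then $\sum E_j'$ generates $u_1'\cdots u_m'$, and $\dH(u_1'\cdots u_m')\leq2\eps$.

The boxes $\overline{P_j}+sjL\,\partial_{q_1}$ remain disjoint for $s\in[0,1]$. By cutting off linear Hamiltonians, we can realize this motion by a compactly supported Hamiltonian isotopy. Its time-one map conjugates $u_1\cdots u_m$ to $u_1'\cdots u_m'$.$\quad\Box$

\medskip
For Hofer's distance, the proof of the next statement is a variant of Sikorav's telescoping trick (see \cite[Section 5.6]{HZ}).

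\begin{prop}\label{swindle}
Let $Q=(-R,R)^{2n}$, and let $T\in\HH$ agree on $Q$ with the translation by $v=-3R\,\partial_{q_1}$. If $f^t$ is the flow of an element of $Ham(Q)$, then
$$\sup_{t\in[0,1]}\nu(f^t)\leq6\sup_{t\in[0,1]}\langle T,f^t\rangle .$$
\end{prop}

\noindent\textit{Proof.} After rescaling time, it is enough to bound $\nu(f)$, where $f=f^1$. For $h\in\HH(Q)$, let $h_{[i]}\in\HH(Q+iv)$ be its translate by $iv$. Then $\langle T,h\rangle=\nu(h_{[i]}h_{[i+1]}^{-1})$ for every $i\in\Z$.

For $\nu=\gamma$, we apply the max formula to $f_{[0]}f_{[1]}^{-1}$ and to its inverse. This gives $\langle T,f\rangle=2\max(c_+(f),c_+(f^{-1}))\geq\gamma(f)$.

For $\nu=\dH$, let $\eps>\sup_t\langle T,f^t\rangle$. Set $h_j=f^{1-j/m}$ for $0\leq j\leq m$, with $m$ so large that $\dH(h_j^{-1}h_{j+1})<\eps$ for all $j$. Define
$$A=\prod_{j=0}^{m-1}(h_j)_{[2j]}(h_j^{-1})_{[2j+1]},\qquad
B=\prod_{j=1}^{m}(h_j)_{[2j-1]}(h_j^{-1})_{[2j]},$$
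$$C=\prod_{j=0}^{m-1}(h_j^{-1}h_{j+1})_{[2j+1]}.$$
Since $h_0=f$ and $h_m=\Id$, a comparison on each cube $Q+iv$ shows that $AB=fC$. By Lemma \ref{parallel}, each of $A$, $B$, $C$ has norm at most $2\eps$. Hence $\dH(f)\leq6\eps$.$\quad\Box$

\section{The characterization of removable sets.}\label{criterion}

\subsection{Moving supports away from $K$.}

We begin with a local form of an argument used by Usher \cite{U1,U2}.

\begin{lem}\label{density}
If a closed set $K$ is non-$\nu$-coisotropic at every point of an open set $V$, then $\HH(V\setminus K)$ is $\nu$-dense in $\HH(V)$.
\end{lem}

\noindent\textit{Proof.} By bi-invariance, the closure of $\HH(V\setminus K)$ in $\HH(V)$ is a subgroup. Given $x\in V$, take $B$ and $\psi_j$ as in Definition \ref{def cois}, with $W=V$. For $g\in\HH(B)$, the map $\psi_jg\psi_j^{-1}$ belongs to $\HH(V\setminus K)$ and is at distance at most $2\nu(\psi_j)$ from $g$. So the closure contains $\HH(B)$. Fragmentation concludes the proof.$\quad\Box$

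\subsection{Asymptotic commutation.}

We say that a sequence $F_k\in Ham$ \emph{concentrates on $K$} if, for every open neighbourhood $U$ of $K$, we have $F_k\in Ham(U)$ for $k$ large. The following proposition is the main step.

\begin{prop}\label{central}
Assume that $K$ satisfies condition (iii) of Theorem \ref{main}. Let $H\in Ham$ be autonomous, and let $(F_k)$ concentrate on $K$. For $0\leq a\leq b\leq1$, set
$$f_k^{a,b}=\phi_H^{a-b}\circ\phi_{H+F_k}^{a,b}.$$
Then, for every $g\in\HH$,
$$N_k(g):=\sup_{a\leq b}\,\langle g,f_k^{a,b}\rangle\longrightarrow0 .$$
\end{prop}

\noindent\textit{Proof.} The functions $N_k$ and $N=\limsup_kN_k$ are subadditive and $2$-Lipschitz on $\HH$. We have to show that $N=0$.

\medskip\noindent\textit{Step 1: $N(\phi_H^s)=0$ for all $s\in[0,1]$.} Fix $\eta>0$. For $i=0,1$, set
$$J_i=\R\setminus\eta\,(\Z+\tfrac i2),\qquad V_i=H^{-1}(J_i).$$
The components of $J_i$ have length $\eta$. An isotopy supported in $V_i$ keeps the value of $H$ at each point of $V_i$ in one of these components. So $\|H\circ g-H\|_\infty\leq\eta$ for all $g\in\HH(V_i)$.

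Suppose first that $g\in\HH(V_i\setminus K)$. For $k$ large, $g$ and $F_k$ have disjoint supports, so $F_k\circ g=F_k$. Therefore $g^{-1}\phi_{H+F_k}^{a,b}\,g$ is the flow of $H\circ g+F_k$, and (\ref{lip}) gives
$$\langle g,\phi_{H+F_k}^{a,b}\rangle\leq2\eta .$$
In the same way, $\langle g,\phi_H^{a-b}\rangle\leq2\eta$. Hence $N(g)\leq4\eta$. By (iii) and the continuity of $N$, this bound holds for all $g\in\HH(V_i)$.

Now let $\rho_0,\rho_1$ be a partition of unity on $\R$ subordinate to $J_0,J_1$. The function $H\rho_i(H)$ has compact support in $V_i$. These two functions Poisson commute and their sum is $H$. So $\phi_H^s=g_0g_1$ with $g_i\in\HH(V_i)$, and $N(\phi_H^s)\leq8\eta$. As $\eta$ is arbitrary, Step 1 is proved.

The functions $s\mapsto N_k(\phi_H^s)$ are Lipschitz with a common constant, so we also get
\begin{equation}\label{epsk}
\eps_k:=\sup_{s\in[0,1]}N_k(\phi_H^s)\longrightarrow0 .
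\end{equation}

\noindent\textit{Step 2: $N(g)=0$ for all $g\in\HH(\RN\setminus K)$.} There are an integer $m$ and an open neighbourhood $U$ of $K$ such that $\phi_H^t(\supp g)\cap U=\emptyset$ for $0\leq t\leq1/m$. By (\ref{compo}), the path $b\mapsto f_k^{a,b}$ is generated by $F_k(b,\phi_H^{b-a}(x))$. Hence, as soon as $F_k\in Ham(U)$, the map $f_k^{a,b}$ commutes with $g$ whenever $b-a\leq1/m$.

For arbitrary $a\leq b$, set $t_j=a+j(b-a)/m$, $s_j=t_{j-1}-a$ and $u_j=f_k^{t_{j-1},t_j}$. The composition rule for flows gives
$$f_k^{a,b}=(\phi_H^{-s_m}u_m\phi_H^{s_m})\cdots(\phi_H^{-s_1}u_1\phi_H^{s_1}).$$
By (\ref{epsk}), the factor containing $u_j$ is at distance at most $\eps_k$ from $u_j$. So $f_k^{a,b}$ is at distance at most $m\eps_k$ from $u_m\cdots u_1$, which commutes with $g$. Thus $N_k(g)\leq2m\eps_k$ for $k$ large. Since $m$ does not depend on $k$, we get $N(g)=0$.

\medskip
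Finally, $\HH(\RN\setminus K)$ is dense in $\HH$ by (iii), and $N$ is continuous. So $N=0$.$\quad\Box$

\subsection{Proof of Theorem \ref{main}.}

The implication (ii)$\Rightarrow$(iii) is Lemma \ref{density}, and (iv)$\Rightarrow$(i) is immediate.

\medskip\noindent\textit{Proof of (iii)$\Rightarrow$(iv).} We claim that for every $H\in Ham$ and every sequence $(F_k)$ concentrating on $K$,
\begin{equation}\label{claim}
\nu_u(H+F_k,H)\longrightarrow0 .
\end{equation}

Suppose first that $H$ is autonomous. Choose a cube $Q=(-R,R)^{2n}$ containing $K$ and $\supp H$, and $T$ as in Proposition \ref{swindle}. For $k$ large, the path $t\mapsto f_k^{0,t}$ is generated by an element of $Ham(Q)$. Propositions \ref{swindle} and \ref{central} give $\nu_u(H+F_k,H)\leq6N_k(T)\to0$.

In general, fix $\eta>0$. Divide $[0,1]$ into finitely many intervals $I_j$, on each of which $H$ is uniformly $\eta$-close to an autonomous Hamiltonian $H^j$. On $I_j$ and on its initial subintervals, (\ref{lip}) shows that the flows of $H+F_k$ and $H^j+F_k$ are $2\eta|I_j|$-close, and so are those of $H$ and $H^j$. By the autonomous case, after a change of time, the distance between the flows of $H^j+F_k$ and $H^j$ on these intervals tends to $0$ uniformly. Summing over $j$, we obtain $\limsup_k\nu_u(H+F_k,H)\leq4\eta$. This proves (\ref{claim}).

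Given $H$ and $\eps$, it follows that there is an open neighbourhood $U'$ of $K$ with $\nu_u(H+F,H)\leq\eps$ for all $F\in Ham(U')$. Indeed, otherwise the $\frac1k$-neighbourhoods of $K$ would provide a sequence contradicting (\ref{claim}). Let $\chi$ be a smooth function with values in $[0,1]$, compactly supported in $U'$, and equal to $1$ on an open neighbourhood $U$ of $K$. For $G\in Ham$, take $F=\chi\cdot(G-H)$. Then $G-(H+F)=(1-\chi)(G-H)$, and (\ref{lip}) gives (iv).

\medskip\noindent\textit{Proof of (i)$\Rightarrow$(ii).} The set $K$ has empty interior. Otherwise the sequence $H_k=0$ would converge outside $K$ to some $H$ supported in the interior of $K$ with $\phi_H\neq\Id$.

Let $x\in K$ and let $W$ be an open ball centred at $x$. By cutting off a translation, we find $H\in Ham(W)$ with $\phi_H(x)\notin K$. Choose an open neighbourhood $B\subset W$ of $x$ with $\phi_H(B)\cap K=\emptyset$. Let $\chi_k$ be cut-off functions equal to $1$ near $K$, whose supports shrink to $K$, and set $H_k=(1-\chi_k)H$.

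The maps $\psi_k=\phi_{H_k}^{-1}\phi_H$ belong to $\HH(W)$, and $\nu(\psi_k)\to0$ by (i). Since $\phi_{H_k}$ fixes $K$ pointwise, we have $\psi_k(B)\cap K=\emptyset$.$\quad\Box$

\begin{corol}\label{continuous}
Let $K$ be $\nu$-removable, and let $H$ be continuous with compact support in $[0,1]\times\RN$. Let $H_k\in Ham$ have supports in a fixed compact set and converge to $H$ uniformly on the compact subsets of $[0,1]\times(\RN\setminus K)$. Then $(H_k)$ is Cauchy for $\nu_u$, and its limit in the completion depends only on $H$.
\end{corol}

\noindent\textit{Proof.} If $H'\in Ham$ and $\|H'-H\|_\infty\leq\eta$, then condition (iv) for $H'$ gives $\limsup_k\nu_u(H_k,H')\leq2\eta$. Both assertions follow.$\quad\Box$

\section{Examples of removable and non-removable sets.}\label{examples}

\subsection{Lagrangian grids and Hausdorff content.}

A \emph{grid of mesh $\delta$} is a translate of
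$$\Gamma_\delta=\{(q,p)\,|\,\text{for each $i$, }q_i\in\delta\Z\text{ or }p_i\in\delta\Z\}.$$
Let $\Pi$ be the set of the $2^n$ projections $\RN\to\R^n$ that keep one of the two coordinates $q_i,p_i$ for each $i$. Then
\begin{equation}\label{grid}
\Gamma_\delta+a=\bigcup_{\pi\in\Pi}\pi^{-1}(\delta\Z^n+\pi(a))
\end{equation}
is a union of affine Lagrangian planes. It is known that such skeleta have symplectically small complements; see Biran \cite{Bi} and, for products of planar grids in dimension $4$, Opshtein and Schlenk \cite{OS}. We show that the values of a Hamiltonian on a fine grid almost determine its flow.

\begin{prop}\label{sampling}
Let $G,H\in Ham((-R,R)^{2n})$, and let $\Gamma$ be a grid of mesh $\delta\leq R$. Then for all $t\in[0,1]$,
$$\dH(\phi_G^t,\phi_H^t)\leq2\sup_{[0,1]\times\Gamma}|G-H|+4w_H(\delta)+216\,nR\,\delta .$$
\end{prop}

\noindent\textit{Proof.} After a translation, we may assume that $\Gamma=\Gamma_\delta$ and that $G$ and $H$ are supported in $(-2R,2R)^{2n}$. Set $R'=3R$ and $Q=(-R',R')^{2n}$. Fix $0<\sigma<\delta/4$, and define
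$$I=\{s\in\R\,|\,\mathrm{dist}(s,\delta\Z)>\sigma\},\qquad U_i=\{q_i\in I,\ p_i\in I\},\qquad U=\bigcup_iU_i .$$
The complement of $U$ is the closed $\sigma$-neighbourhood $\Gamma^\sigma$ of $\Gamma$ for the norm $|\cdot|_\infty$.

\medskip
We first replace $H$ by a Hamiltonian whose flow preserves $U$. Choose a smooth function $\kappa:\R\to\R$, locally constant on $I$, with $|\kappa(s)-s|\leq\delta$. Set
$$H'(t,q,p)=H\big(t,\kappa(q_1),\dots,\kappa(q_n),\kappa(p_1),\dots,\kappa(p_n)\big).$$
Then $H'\in Ham(Q)$ and $\|H'-H\|_\infty\leq w_H(\delta)$. On $U_i$, the derivatives of $H'$ with respect to $q_i$ and $p_i$ vanish. So these two coordinates are constant along the orbits that meet $U_i$, and $\phi_{H'}^t$ preserves $U_i$.

Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ near $\Gamma^\sigma$ and to $1$ outside $\Gamma^{2\sigma}$. Set $F=\chi\cdot(G-H')$ and $f^t=(\phi_{H'}^t)^{-1}\phi_{H'+F}^t$. By (\ref{compo}), the path $f^t$ is generated by an element of $Ham(U\cap Q)$. Applying (\ref{lip}) to the pairs $(G,H'+F)$ and $(H',H)$, we get
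\begin{equation}\label{three}
\dH(\phi_G^t,\phi_H^t)\leq2\sup_{[0,1]\times\Gamma^{2\sigma}}|G-H|+4w_H(\delta)+\dH(f^t).
\end{equation}

It remains to bound $\dH(f^t)$. Let $u$ be a smooth $\delta$-periodic function with $u'=3R'$ on $I$ and $|u|\leq3R'\delta/2$. Cutting off $\pm\sum_iu(p_i)$ far away, we obtain $g\in\HH$ with $\dH(g)\leq3nR'\delta$ which agrees on $Q$ with the shear $(q_i,p_i)\mapsto(q_i+u'(p_i),p_i)$. Then
$$g(U\cap Q)\subset\{\max_iq_i>2R'\}.$$

The cubes $\overline Q-3sR'\partial_{q_1}$, $s\in[0,1]$, lie in $\{\max_iq_i<2R'\}$. So the map $T$ of Proposition \ref{swindle} can be chosen with support in this last set, and it then commutes with $gf^tg^{-1}$. Hence
$$\langle T,f^t\rangle\leq2\dH(f^t,gf^tg^{-1})\leq4\dH(g).$$
Proposition \ref{swindle} gives $\dH(f^t)\leq72\,nR'\delta=216\,nR\,\delta$. We conclude by letting $\sigma\to0$ in (\ref{three}).$\quad\Box$

\medskip\noindent\textit{Proof of Theorem \ref{content}.} Cover $E$ by sets $E_j$ with $\sum_j(\diam E_j)^n<(\delta/2)^n$. For $\pi\in\Pi$, the set $\pi(E_j)$ lies in a cube of side $\diam E_j$. So the points $a\in[0,\delta)^{2n}$ for which $\pi(E_j)$ meets $\delta\Z^n+\pi(a)$ lie in a set of relative measure at most $(\diam E_j/\delta)^n$. The sum of these bounds over $j$ and $\pi$ is less than $1$. By (\ref{grid}), some grid of mesh $\delta$ misses $E$, and Proposition \ref{sampling} gives the inequality.

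If $K$ is compact and $\hn(K)=0$, then each $\pi(K)$ is Lebesgue null. So the last assertion is a case of the following corollary.$\quad\Box$

\begin{corol}\label{projections}
Let $K$ be a compact set such that $\pi(K)$ has empty interior for every $\pi\in\Pi$. Then $K$ is $\dH$-removable.
\end{corol}

\noindent\textit{Proof.} Fix $\delta>0$. By (\ref{grid}), the set of $a$ such that $\Gamma_\delta+a$ meets $K$ is a locally finite union of closed nowhere dense sets. So some grid $\Gamma$ of mesh $\delta$ misses $K$.

Let $H_k\to H$ as in the definition of removability. The convergence is uniform on $[0,1]\times\Gamma$, so for $R$ large Proposition \ref{sampling} gives
$$\limsup_k\dH(\phi_{H_k},\phi_H)\leq4w_H(\delta)+216\,nR\,\delta .$$
We then let $\delta\to0$.$\quad\Box$

\subsection{Submanifolds.}

For $r>0$, set $D_r=\{|q|\leq r,\ p=0\}$.

\begin{lem}\label{disc}
There are an autonomous $G\in Ham$ and $c>0$ such that $\gamma(\phi_G,\phi_{(1-\chi)G})\geq c$ for every smooth function $\chi$ equal to $1$ near $D_r$. In particular, $D_r$ is not $\gamma$-removable.
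\end{lem}

\noindent\textit{Proof.} Take $G=h(q)\rho(p)$, where $h\neq0$ has compact support in $\{|q|<r\}$, and $\rho$ has compact support and equals $1$ near $\{|p|\leq\|dh\|_\infty\}$. Then $\phi_G(0_n)$ is the graph of $\pm dh$. The function $(1-\chi)G$ vanishes near $0_n$, so its flow fixes $0_n$. By the Lagrangian comparison,
$$\gamma(\phi_G\phi_{(1-\chi)G}^{-1})\geq\gamma(\phi_G(0_n))=\osc h>0.\quad\Box$$

\medskip\noindent\textit{Proof of Corollary \ref{submanifolds}.} A compact subset of a removable set is removable. So if $K$ is $\nu$-removable, then so is $K'=K\cap N_c$.

Conversely, assume that $K'$ is $\nu$-removable, and let $V$ be open. By Theorem \ref{main}, $\HH(V\setminus K')$ is dense in $\HH(V)$. Usher \cite[proof of Theorem 2.1]{U2} shows that no point of $N\setminus N_c$ is locally rigid with respect to $N$. Hence $K$ is non-$\nu$-coisotropic at every point of $V\setminus K'$. By Lemma \ref{density}, $\HH(V\setminus K)$ is dense in $\HH(V\setminus K')$. So $K$ satisfies (iii) and is $\nu$-removable. This proves the first assertion, and also (a), where $N_c$ is empty.

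Now let $\dim N=n$. Suppose that $K'$ has non-empty interior in $N$. In suitable affine symplectic coordinates, $K$ then contains the graph of an exact form over a small closed ball. This graph is the image of some $D_r$ by an element of $\HH$. By Lemma \ref{disc}, $K$ is not $\gamma$-removable, hence not $\dH$-removable.

Suppose instead that $K'$ is nowhere dense in $N$, and let $\pi\in\Pi$. The critical points of $\pi|_N$ in $K'$ have a compact image, which is Lebesgue null by Sard's theorem. Near its other points, $\pi|_N$ is a local diffeomorphism. So $\pi(K')$ is meagre, and $K'$ is $\dH$-removable by Corollary \ref{projections}. This proves (b).$\quad\Box$

\subsection{Null sets in an arbitrary symplectic manifold.}

The next proof is a localized version of Hu's construction \cite[Lemmas 2.1 and 2.2]{Hu}.

\begin{prop}\label{null}
Let $K$ be a closed subset of a symplectic manifold of dimension $2n$, whose $\hn$-measure vanishes in a neighbourhood of $x\in K$. Then every open neighbourhood $W$ of $x$ contains an open neighbourhood $B$ of $x$ that is displaced from $K$ by arbitrarily $C^0$-small Hamiltonians with compact support in $W$.
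\end{prop}

Thus $x$ is not locally rigid, and $K$ is non-$\gamma$-coisotropic at $x$ whenever $\gamma$ is defined. In particular, the $\gamma$-supports of \cite{V2}, which are $\gamma$-coisotropic, have positive $\hn$-measure near each of their points.

\medskip\noindent\textit{Proof.} We may assume that $x=0$ in a Darboux chart, that $W$ is a small ball, and that $K$ is compact with $\hn(K)=0$. Let $C=[-\lambda,\lambda]^n$. We take $\lambda$ so small that the graph over $C$ of every symmetric matrix $A$ with $\|A\|\leq1$ lies in $W$. Let $\Sigma_A$ be the graph of $A$ over $\partial C$.

We claim that $\Sigma_A$ misses $K$ for almost every such $A$. Suppose that a set $S$ of diameter $d$ contains a point $(q_0,p_0)$ of some $\Sigma_{A_0}$, so that $|q_0|\geq\lambda$. If $S$ meets $\Sigma_A$, then $|Aq_0-p_0|\leq2d$. The linear map $A\mapsto Aq_0$ is onto $\R^n$, so these matrices $A$ lie in a set of measure at most $c_n(d/\lambda)^n$. Covering $K$ by sets with $\sum d^n$ arbitrarily small proves the claim.

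After the symplectic change of coordinates $(q,p)\mapsto(q,p-Aq)$, we have $C\times\{0\}\subset W$ and $(\partial C\times\{0\})\cap K=\emptyset$. Choose a ball $B$ centred at $0$ such that
$$\overline B+(C\times\{0\})\subset W,\qquad\big(\overline B+(\partial C\times\{0\})\big)\cap K=\emptyset .$$

Let $\delta>0$. The projection $P$ of $K$ to the $p$-space is compact and Lebesgue null. So it is at $|\cdot|_\infty$-distance greater than some $\sigma>0$ from some lattice $b+\delta\Z^n$. Let $u$ be a smoothed triangular wave of period $2\delta$, with $|u|\leq\lambda\delta$, $|u'|\leq\lambda$, and $|u'|=\lambda$ outside the $\sigma$-neighbourhood of $\delta\Z$. The gradient of $E(p)=\sum_iu(p_i-b_i)$ lies in $C$ everywhere, and in $\partial C$ on $P$.

The flow of $E$ is $(q,p)\mapsto(q\pm t\nabla E(p),p)$. Let $(q,p)\in\overline B$. If $p\notin P$, its image at time $1$ is not in $K$. If $p\in P$, this image lies in $\overline B+(\partial C\times\{0\})$, so again it is not in $K$. The trajectories of $\overline B$ stay in $\overline B+(C\times\{0\})$. We may therefore cut $E$ off inside $W$, and we obtain a displacing Hamiltonian bounded by $n\lambda\delta$.$\quad\Box$

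\section{Discontinuous limits.}\label{discontinuous}

We prove Proposition \ref{counter} by contracting a Lagrangian disc, which is not removable, to a point.

\medskip\noindent\textit{Proof.} Let $B_r$ be the open ball of radius $r$ centred at $0$. For $j\geq1$, cutting off a multiple of $\sum_iq_ip_i$ gives a map $\sigma_j\in\HH(B_{2^{2-j}})$ that sends $D_{2^{1-j}}$ onto $D_{2^{-j}}$. Set $\theta_k=\sigma_k\cdots\sigma_1$. Then $\theta_k(D_1)=D_{2^{-k}}$, and for $l\geq k$ we have $\theta_l^{-1}=\theta_k^{-1}$ outside $B_{2^{1-k}}$.

Take $G$ and $c$ from Lemma \ref{disc}, with $r=1$. Let $\chi_k$ have values in $[0,1]$, be equal to $1$ near $D_1$, and have support so close to $D_1$ that $\theta_k(\supp\chi_k)\subset B_{2^{1-k}}$. For $k\geq1$, define
$$H_{2k}=G\circ\theta_k^{-1},\qquad H_{2k+1}=\big((1-\chi_k)G\big)\circ\theta_k^{-1}.$$
These Hamiltonians are autonomous, bounded by $\|G\|_\infty$, and supported in $\supp G\cup\overline{B_2}$. All the $H_m$ with $m\geq2k$ coincide outside $B_{2^{1-k}}$. By conjugation invariance,
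$$\gamma(\phi_{H_{2k}},\phi_{H_{2k+1}})=\gamma(\phi_G,\phi_{(1-\chi_k)G})\geq c$$
for every $k$, so the sequence $(\phi_{H_k})$ is not Cauchy.$\quad\Box$

\medskip\noindent\textit{Remark.} The limit of this sequence is smooth and bounded on $\RN\setminus\{0\}$. So the continuity of $H$ on $K$ cannot be dropped from Corollary \ref{continuous}, even when $K$ is a point.

\end{document}
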